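\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem*{thL}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Minimal regularization of amplitude and frequency operators]{Interpolation by amplitude and frequency operators\\ with minimal regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chunaev and Danchenko proved that every function analytic at the origin can be interpolated there with multiplicity $2n$ by a sum $\sum_{k=1}^n\mu_kh(\lambda_kz)$ plus a binomial. We show that one explicitly given monomial suffices, and that multiplicity $2n$ is then best possible. With $r\ge1$ monomials, multiplicity $2n+r-1$ is always attainable. For $n\ge3$ and $r\ge8$ we attain, for every function, the optimal multiplicity $2n+r$, which equals the number of free parameters; the proof is $\ell$-adic. For the original binomial we prove the density conjecture of Chunaev and Danchenko and give parameters that ensure convergence. We also obtain a differentiation formula with $n$ nodes and one Taylor coefficient that is exact for polynomials of degree $\le2n$.
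\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

In \cite{CD} Chunaev and Danchenko studied Pad\'e interpolation by the \textit{amplitude and frequency operators} (\textit{sums})
$$
H_n(z)=\sum_{k=1}^n\mu_kh(\lambda_kz),\qquad \mu_k,\lambda_k\in\mathbb C.
$$
The \textit{basis function} $h(z)=\sum_{m\ge0}h_mz^m$ is analytic in a disc $|z|<\rho$, and all $h_m\ne0$. Throughout, $n\ge2$. Exponential sums, Pad\'e approximants with simple poles and Gaussian quadratures are all of this form. The sums with $\mu_k=\lambda_k$ \cite{Dan} and those with equal amplitudes \cite{Chu} interpolate with multiplicity $n$ and $n+1$, respectively. Independent amplitudes double the multiplicity, but the problem may then have no solution.

Given $f(z)=\sum_{m\ge0}f_mz^m$, analytic at the origin, put $s_m=f_m/h_m$. The relation $f(z)=H_n(z)+O(z^{2n})$ is equivalent to the \textit{discrete moment problem}
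\begin{equation}\label{mom}
S_m:=\sum_{k=1}^n\mu_k\lambda_k^m=s_m,\qquad m=\overline{0,2n-1}.
\end{equation}
The sequence $s=(s_0,\dots,s_{2n-1})$ is called \textit{regular} if (\ref{mom}) has a solution with distinct $\lambda_k$ and non-zero $\mu_k$. Let $\mathbf H=(s_{i+l})_{i,l=0}^{n-1}$, and let $\mathcal L$ be the linear functional on polynomials of degree $<2n$ with $\mathcal L(\lambda^m)=s_m$. If $\det\mathbf H\ne0$, there is a unique monic polynomial $G$ of degree $n$, the \textit{generating polynomial}, such that
\begin{equation}\label{gen}
\mathcal L(\lambda^iG)=0,\qquad i=\overline{0,n-1}.
\end{equation}
By the criterion of Prony and Sylvester (see \cite{Lyu} and \cite[\S1]{CD}), \textit{$s$ is regular if and only if $\det\mathbf H\ne0$ and all roots of $G$ are simple}. The frequencies are then the roots of $G$, and
\begin{equation}\label{amp}
\mu_kG'(\lambda_k)=\mathcal L\left(\frac{G(\lambda)}{\lambda-\lambda_k}\right).
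\end{equation}

For non-regular sequences, the main result of \cite{CD} provides a regularization.

\begin{thL}[{\cite[Theorem 2]{CD}}]
For every $f$ one can choose $p$ and $q$, large in modulus, and a sum $H_n$ such that
\begin{equation}\label{bin}
f(z)=-ph_{n-1}z^{n-1}-qh_{2n-1}z^{2n-1}+H_n(z)+O(z^{2n}).
\end{equation}
\end{thL}

Here $2n+2$ parameters are spent on $2n$ conditions. We ask how many added terms are really needed, and what multiplicity a given number of them can provide. Let $M(n,r)$ be the largest $M$ such that \textit{every} $f$ has a representation
\begin{equation}\label{rep}
f(z)=\sum_{i=1}^rc_iz^{j_i}+\sum_{k=1}^n\mu_kh(\lambda_kz)+O(z^M),\qquad z\to0,
\end{equation}
with some $c_i,\mu_k,\lambda_k\in\mathbb C$ and integers $j_i\ge0$. Equivalently, every sequence in $\mathbb C^M$ differs from some $(S_0,\dots,S_{M-1})$ in at most $r$ places. Thus $M(n,r)$ does not depend on $h$, and the theorem above gives $M(n,2)\ge2n$. Our main result is the following.

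\begin{theorem}\label{main}
For $n\ge2$ we have $M(n,0)=n$, $M(n,1)=2n$ and
\begin{equation}\label{two}
2n+r-1\le M(n,r)\le2n+r,\qquad r\ge1.
\end{equation}
Moreover,
\begin{equation}\label{exact}
M(n,r)=2n+r,\qquad n\ge3,\quad r\ge8.
\end{equation}
For odd $n\ge5$, and for all sufficiently large $n$, this equality holds for $r\ge6$.
\end{theorem}

So one monomial replaces the binomial in (\ref{bin}), a binomial gives multiplicity $2n+1$, and from eight monomials on no parameter is lost, however large $n$ is. The exponents $j_i$ depend on $f$; already for $r=1$ this is unavoidable (Remark~\ref{fixed}). For the values $2\le r\le7$ not covered above, and for $n=2$, $r\ge2$, we do not determine which of the two values in (\ref{two}) occurs.

Let us mention related work. The solvability and the singularities of the unregularized problem are studied in \cite{Lyu,BY}. Sequences with two non-zero terms are treated, in the language of Waring rank, in \cite{BM}. Changing a few terms of a sequence to shorten its recurrence underlies the $k$-error linear complexity \cite{SM}. There multiple characteristic roots are allowed, whereas here they must be avoided.

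Section~\ref{s2} deals with one monomial, and Section~\ref{s3} with (\ref{exact}). In Section~\ref{s4} we prove the conjecture of \cite[\S4]{CD} that the pairs $(p,q)$ giving a regular problem in (\ref{bin}) are dense in $\mathbb C^2$, and we estimate the parameters. Section~\ref{s5} is devoted to numerical differentiation.

\section{Regularization by one monomial}\label{s2}

{\bf \thesection.1. A ball of regular sequences.} Let $e_j$ be the sequence with $1$ in the place $j$ and zeros elsewhere, and let $\|\cdot\|$ be the sum of the moduli of the entries. The argument of \cite[\S4]{CD} compares the varied moments with a sequence whose frequencies form a regular $n$-gon. We need a quantitative form of this idea, for every shift of that sequence.

\begin{lemma}\label{ball}
Let $0\le j\le n-1$ and $x=e_j+e_{j+n}+u\in\mathbb C^{2n}$. If $\|u\|<1/2$, then $x$ is regular. If $\|u\|\le1/4$, then its frequencies and amplitudes satisfy
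$$
|\lambda_k|^n\le3/2,\qquad |\mu_k|\le5/n,\qquad k=\overline{1,n}.
$$
\end{lemma}

\begin{proof}
Put $\varepsilon=\|u\|$ and $\eta=\varepsilon/(1-\varepsilon)<1$, and form $\mathbf H$ and $\mathcal L$ for $x$. The Hankel matrix of $e_j+e_{j+n}$ is a permutation matrix, and each column of the Hankel matrix of $u$ has norm at most $\varepsilon$. Hence $\|\mathbf Hv\|\ge(1-\varepsilon)\|v\|$ for all $v$, and $\det\mathbf H\ne0$.

Write $G=\lambda^n-1+R$ with $\deg R<n$. Then (\ref{gen}) reads $\mathcal L(\lambda^iR)=u_i-u_{i+n}$, so the coefficient vector of $R$ has norm at most $\eta$. With $\Lambda=\max(1,|\lambda|^n)$ we get
\begin{equation}\label{R}
|R(\lambda)|\le\eta\Lambda,\qquad |\lambda R'(\lambda)|\le n\eta\Lambda.
\end{equation}
On the $n$ rays where $\lambda^n\le0$ we have $|\lambda^n-1|=1+|\lambda|^n>|R(\lambda)|$. The inequality $|\lambda^n-1|>|R(\lambda)|$ also holds on large circles. By Rouch\'e's theorem, $G$ has exactly one root in each of the $n$ sectors between the rays. Thus $x$ is regular.

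Now let $\varepsilon\le1/4$, so that $\eta\le1/3$, and take $\Lambda$ at a root $\lambda_k$. From $|\lambda_k^n-1|\le\eta\Lambda$ we obtain $\Lambda\le3/2$ and $|\lambda_k|^n\ge(1-\eta)\Lambda$. By (\ref{R}),
$$
|\lambda_kG'(\lambda_k)|\ge n(1-2\eta)\Lambda\ge n\Lambda/3.
$$
If $G=\sum g_i\lambda^i$, the coefficient of $\lambda^m$ in $\lambda_kG(\lambda)/(\lambda-\lambda_k)$ is $\sum_{i>m}g_i\lambda_k^{i-m}$. Its modulus is at most $(1+\eta)\Lambda$. Since $\sum_{m<n}|x_m|\le1+\varepsilon$, formula (\ref{amp}) gives
$$
|\mu_k\lambda_kG'(\lambda_k)|\le(1+\varepsilon)(1+\eta)\Lambda\le5\Lambda/3.
$$
Hence $|\mu_k|\le5/n$.
\end{proof}

We shall repeatedly use the following \textit{scaling}. If $\{\mu_k\},\{\lambda_k\}$ have moments $S_m$ and $At\ne0$, then $\{A\mu_k\},\{t\lambda_k\}$ have moments $At^mS_m$.

\medskip

{\bf \thesection.2. Main theorem about regularization by a monomial.} After scaling, one of the two units in Lemma~\ref{ball} is supplied by $f$ itself. If $f(z)=O(z^{2n})$, the zero sum interpolates $f$, so we exclude this case.

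\begin{theorem}\label{mono}
Let $\nu$ be the largest index $m\le2n-1$ with $f_m\ne0$. Put $j=\nu-n$ if $\nu\ge n$, and $j=\nu+n$ otherwise. For all $p\in\mathbb C$, with at most $n(2n-1)$ exceptions, the sequence $s+pe_j$ is regular, and its solution gives
\begin{equation}\label{monof}
f(z)=-ph_jz^j+\sum_{k=1}^n\mu_kh(\lambda_kz)+O(z^{2n}).
\end{equation}
If $b>0$ is such that $|s_m|\le|s_\nu|b^{\nu-m}$ for $m<\nu$, then none of the values
$$
p=s_\nu t^{j-\nu},\qquad 0<|t|\le1/(3b),
$$
is exceptional. As $t\to0$, the frequencies tend to zero, and the interpolant in $(\ref{monof})$ tends to $\sum_{m<2n}f_mz^m$ uniformly on compact subsets of $\mathbb C$.
\end{theorem}

\begin{proof}
For $p=s_\nu t^{j-\nu}$, multiply the $m$th term of $s+pe_j$ by $t^{\nu-m}/s_\nu$. The result is $e_\nu+e_j+u$, where
$$
\|u\|\le\sum_{i=1}^{\nu}(b|t|)^i<\frac12.
$$
By Lemma~\ref{ball} and scaling, $s+pe_j$ is regular.

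For general $p$, Cramer's rule shows that the coefficients of $\det\mathbf H\cdot G$, formed for $s+pe_j$, are polynomials in $p$ of degree at most $n$. The product of its leading coefficient and its discriminant therefore has degree at most $n+n(2n-2)$. This product vanishes exactly at the exceptional $p$, and we have seen that it is not identically zero.

Finally, let $|t|\le1/(5b)$. Then $\|u\|\le1/4$, so $|\lambda_k|\le2|t|$ and $|S_m|\le5|s_\nu|2^m|t|^{m-\nu}$. The interpolant differs from the Taylor polynomial by $\sum_{m\ge2n}S_mh_mz^m$, which is $O(|t|^{2n-\nu})$ on each compact set.
\end{proof}

\begin{remark}\label{usual}
If $f_{2n-1}\ne0$, then (\ref{monof}) is (\ref{bin}) with $q=0$. If the \textit{first} non-zero coefficient of $f$ has index $\nu<n$, the same scaling with large $|t|$ shows that $j=\nu+n$ may be used. In particular, the single exponent $j=n$ serves all $f$ with $f(0)\ne0$.
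\end{remark}

{\bf \thesection.3. Sharpness.}

\begin{lemma}\label{run}
If $n$ consecutive moments $S_m$ of a sum $H_n$ vanish, then $S_m=0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Merge equal frequencies. If none of them is zero, the $n$ equations form a non-singular Vandermonde system for the amplitudes. Otherwise there are at most $n-1$ non-zero frequencies, and the last $n-1$ equations force their amplitudes to vanish.
\end{proof}

\begin{lemma}\label{bounds}
We have $M(n,0)=n$ and $M(n,1)=2n$. Furthermore,
$$
M(n,r)+1\le M(n,r+1),\qquad M(n,r)\le2n+r.
$$
\end{lemma}

\begin{proof}
One more monomial cancels the leading term of the remainder in (\ref{rep}), which gives the first inequality. The sequences of length $2n+r+1$ that can be matched form a finite union of polynomial images of $\mathbb C^{2n+r}$. This union has measure zero, which gives the second inequality.

Any $n$ moments can be matched with $n$ prescribed distinct frequencies, whereas $e_n\in\mathbb C^{n+1}$ cannot be matched, by Lemma~\ref{run}. Hence $M(n,0)=n$.

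By Theorem~\ref{mono}, $M(n,1)\ge2n$. Suppose that $(S_0,\dots,S_{2n})$ differs from $e_{2n-1}+e_{2n}$ in at most one place. By Lemma~\ref{run} it does not contain $n$ consecutive zeros, so this place is $n-1$ and $S_{n-1}\ne0$. Write $\prod_k(\lambda-\lambda_k)=\sum g_l\lambda^l$. Then $\sum_lg_lS_{i+l}=0$ for all $i\ge0$. Taking $i=0$ gives $g_{n-1}=0$, and taking $i=n$ gives $g_{n-1}+1=0$. This contradiction proves that $M(n,1)=2n$.
\end{proof}

\begin{remark}\label{fixed}
For $n\ge3$ no exponent $j$ in (\ref{monof}) serves all $f$. Indeed, by Lemma~\ref{run}, the sequence $e_{2n-1}$ requires $j=n-1$ or $j=2n-1$. For the sequence $e_1$, both choices leave $S_1=1$ and $n$ consecutive zeros.
\end{remark}

\section{Regularization with the highest multiplicity}\label{s3}

{\bf \thesection.1. Statement of the problem.} To prove (\ref{exact}) we must match $2n$ of the given moments using $2n$ parameters. No free parameter remains that could be sent to zero or infinity. Instead, we start from a sum with $2n-2$ vanishing moments and one further moment that is small but not zero. It plays the role of the missing parameter.

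Smallness will be understood $\ell$-adically, for a prime $\ell$ depending on $n$. This is legitimate because the problem is algebraic. The device of moving a complex exponential sum into an $\ell$-adic field is familiar from the Skolem--Mahler--Lech theorem \cite{Lech}.

\medskip

{\bf \thesection.2. Polynomials with a missing coefficient.} Let $d\ge3$, and let $\ell$ be a prime not dividing $N$. We call a polynomial
$$
x^d+w_{d-2}x^{d-2}+\dots+w_1x+w_0\in\overline{\mathbb F}_\ell[x],\qquad w_0w_1\cdots w_{d-2}\ne0,
$$
\textit{$N$-admissible} if it divides $x^N-1$ and the quotients of its roots generate the group of all $N$th roots of unity.

We use two theorems on primitive divisors. By Carmichael's theorem \cite{Car}, for $k\ne1,2,6,12$ the Fibonacci number $F_k$ has a prime factor that divides none of $F_1,\dots,F_{k-1}$. By Schinzel's theorem \cite{Sch}, if a non-zero algebraic integer $\theta$ is not a root of unity, then for every sufficiently large $N$ it has multiplicative order exactly $N$ modulo some prime ideal of $\mathbb Q(\theta)$.

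\begin{lemma}\label{adm}
For every $n\ge3$ there is an $(n+d)$-admissible polynomial of degree $d$ with $d=3$ or $d=4$. One can take $d=3$ if $n\ge5$ is odd or if $n$ is sufficiently large.
\end{lemma}

\begin{proof}
For $n=3$ and $n=4$ take $N=7$, $\ell=2$ and the polynomials $x^4+x^2+x+1$ and $x^3+x+1$, respectively. Their product is $x^7-1$.

Let $n\ge5$ and $N=n+d$. It suffices to find a set $Z\subset\overline{\mathbb F}_\ell^{\,*}$ of $d$ elements that contains $1$, has zero sum and generates a group of order $N$. For $d=4$ we require in addition that $\ell$ be odd, that no two elements of $Z$ be opposite, and that $\sum_{\zeta\in Z}\zeta^2\ne0$. Then $\prod_{\zeta\in Z}(x-\zeta)$ is admissible. Indeed, $\ell\nmid N$ holds automatically. If $w_1=0$, the polynomial would be $x^3-1$ for $d=3$ and even for $d=4$, and both are excluded. Lastly, $-2w_2=\sum\zeta^2\ne0$ for $d=4$.

Choose $d\in\{3,4\}$ so that $N$ is even. Then $N\ge8$ if $d=3$, and $N\ge10$ if $d=4$. Suppose first that $N\ne12,20,24$. Put
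$$
k=N\ \text{ if }N\equiv2\ (\mathrm{mod}\ 4),\qquad k=N/4\ \text{ if }N\equiv4\ (\mathrm{mod}\ 8),\qquad k=N/2\ \text{ if }8\mid N.
$$
Then $k\notin\{1,2,3,5,6,12\}$. Let $\ell$ be the prime given by Carmichael's theorem. It differs from $F_3=2$ and $F_5=5$. Take $\varphi\in\overline{\mathbb F}_\ell$ with $\varphi^2=\varphi+1$. By Binet's formula, $-\varphi^2$ has order $k$, and so in each of the three cases $\varphi^2$ has order $N/2$. Hence $-1$ and $\varphi$ generate a group of order $N$, and $\varphi^i\ne\pm1$ for $0<i<N/2$. Take
$$
Z=\{1,\varphi,-\varphi^2\}\quad(d=3),\qquad Z=\{1,\varphi,\varphi^3,-\varphi^4\}\quad(d=4).
$$
The sums of these sets are $1+\varphi-\varphi^2=0$ and $(1+\varphi-\varphi^2)(1+\varphi^2)=0$. For $d=4$ the sum of squares is $(1+\varphi^2)(1+\varphi^6)$, which is non-zero since $N\ne4,12$.

The three remaining values of $N$ are covered by the following table, in which $g$ has order $N$ modulo $\ell$:
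$$
\begin{array}{c|c|c|l|l}
N&\ell&g&\quad d=3&\quad d=4\\ \hline
12&13&2&\{1,2,10\}&\{1,2,3,7\}\\
20&41&2&\{1,g^3,g^5\}=\{1,8,32\}&\{1,g,g^7,-g^3\}=\{1,2,5,33\}\\
24&73&7&\{1,g,g^4\}=\{1,7,65\}&\{1,g,-g^8,-g^5\}=\{1,7,9,56\}
\end{array}
$$

Finally, for large $n$ of either parity, apply Schinzel's theorem with $N=n+3$ to a root $\theta$ of $x^3+x+1$, and let $Z$ be the reduction of $\{1,\theta,\theta^3\}$.
\end{proof}

{\bf \thesection.3. Solution of the moment problem.} Let $\mathbb C_\ell$ be the completion of an algebraic closure of $\mathbb Q_\ell$. In this subsection $|\cdot|$ is its absolute value, $\mathcal O=\{|x|\le1\}$ and $\mathfrak m=\{|x|<1\}$. A bar denotes reduction to $\mathcal O/\mathfrak m=\overline{\mathbb F}_\ell$. We need two standard facts \cite[Chs.~3, 6]{Rob}. First, $\mathbb C_\ell$ and $\mathbb C$ are isomorphic as fields. Second, by the Newton polygon, \textit{a series $\Phi\in\mathcal O[[\tau]]$ with $\Phi(0)\in\mathfrak m$ and $\overline\Phi\ne0$ has a zero in $\mathfrak m$}.

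\begin{lemma}\label{key}
Let $N=n+d$, and suppose that there is an $N$-admissible polynomial of degree $d$. Then for any complex $s_0,\dots,s_{2N-1}$ there are $\mu_k,\lambda_k\in\mathbb C$, $k=\overline{1,n}$, such that $S_m=s_m$ for at least $2n$ indices $m\in\{0,\dots,2N-1\}$.
\end{lemma}

\begin{proof}
It is enough to prove this over $\mathbb C_\ell$. Congruences of indices are modulo $N$.

\textit{Step 1. Normalization.} If at most two of the $s_m$ are non-zero, take all $\mu_k=0$. Otherwise let $\nu$ be the least index with $s_\nu\ne0$. Some $s_m$ with $m\not\equiv\nu$ is non-zero. Replacing $s_m$ by $t^{m-\nu}s_m/s_\nu$ with a suitable $t$, we may assume that
$$
s_\nu=1,\qquad \max_{m\not\equiv\nu}|s_m|=1.
$$
Let $\kappa$ be the least index with $\kappa\not\equiv\nu$ and $|s_\kappa|=1$. Then $\kappa>\nu$.

\textit{Step 2. The initial sum.} Since $\ell\nmid N$, reduction is a bijection on the $N$th roots of unity. Let $Z\subset\mathcal O$ consist of those that reduce to the roots of the admissible polynomial, and put
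$$
W(x)=\prod_{\zeta\in Z}(x-\zeta)=\sum_{i=0}^dW_ix^i.
$$
Then $W_0,\dots,W_{d-2}$ are units, and
\begin{equation}\label{small}
0<|W_{d-1}|<1.
\end{equation}
Indeed, $\overline W_{d-1}=0$. If $\sum\zeta$ were zero, the automorphism of the cyclotomic field that inverts roots of unity would give $W_1=-W_0\sum\zeta^{-1}=0$.

For $m\in\mathbb Z/N\mathbb Z$ put $v_m=(\bar\zeta^{\,m})_{\zeta\in Z}\in\overline{\mathbb F}_\ell^{\,d}$. By Vandermonde's determinant, $v_0,\dots,v_{d-2}$ span a hyperplane $E=\{x:\sum\alpha_\zeta x_\zeta=0\}$, and all $\alpha_\zeta\ne0$. We claim that
$$
v_{\kappa-\nu+a}\notin E\qquad\text{for some }a\in\{0,\dots,d-2\}.
$$
Otherwise the vector $(\alpha_\zeta\bar\zeta^{\,\kappa-\nu})$ also annihilates $E$ and is therefore proportional to $(\alpha_\zeta)$. Then all $\bar\zeta^{\,\kappa-\nu}$ are equal, and admissibility gives $\kappa\equiv\nu$, a contradiction.

Fix such an $a$, and put
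$$
c=\nu-a,\qquad B=\{c,c+1,\dots,c+d\}\subset\mathbb Z/N\mathbb Z,\qquad b=c+d-1.
$$
Up to a factor, the only linear relation among the $v_m$ with $m\in B$ is $\sum\overline W_iv_{c+i}=0$. It involves $v_\nu$ and $v_{c+d}$, but not $v_b$. Together with the choice of $a$, this gives:
\begin{itemize}
\item[(i)] the vectors $v_m$, $m\in B\setminus\{\nu\}$, are linearly independent;
\item[(ii)] $v_\kappa$ is not a linear combination of the vectors $v_m$, $m\in B\setminus\{b\}$.
\end{itemize}

Let $\omega_1,\dots,\omega_n$ be the $N$th roots of unity with $\omega_k^{-1}\notin Z$. The initial sum has the parameters
$$
\lambda_k^0=\omega_k,\qquad \mu_k^0=\frac{\omega_k^{-c}\,W(\omega_k^{-1})}{NW_a},
$$
all of which are units. The formula for $\mu_k^0$ gives zero at the other $N$th roots of unity. Summing over all $N$ roots, we find the moments:
\begin{equation}\label{init}
S^0_m=W_i/W_a\quad\text{if }m\equiv c+i,\ 0\le i\le d;\qquad S_m^0=0\quad\text{otherwise}.
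\end{equation}

\textit{Step 3. Local coordinates.} Let $I$ be the set of $m\in\{0,\dots,2N-1\}$ whose residue is not in $B$. Let $I^+$ be $I$ together with the two indices congruent to $\nu$. These sets have $2n-2$ and $2n$ elements.

At the initial sum, the reduced differential of the moments has the form
$$
y_m=\sum_{k=1}^n(\xi_k+m\eta_k)\bar\omega_k^m,\qquad \xi_k=d\mu_k,\quad \eta_k=\bar\mu_k^0\,d\lambda_k/\bar\omega_k.
$$
Put $\Delta_m=y_{m+N}-y_m=N\sum_k\eta_k\bar\omega_k^m$. Since $\bar\omega_k\bar\zeta\ne1$ for $\zeta\in Z$, every linear combination $(x_m)$ of the sequences $(\bar\omega_k^m)$, and in particular $(\Delta_m)$, satisfies
\begin{equation}\label{rel}
\sum_{m\in\mathbb Z/N\mathbb Z}x_mv_m=0.
\end{equation}
Suppose that $y_m=0$ for $m\in I^+$. Then $\Delta$ is supported in $B\setminus\{\nu\}$, so $\Delta=0$ by (\ref{rel}) and (i). Hence all $\eta_k=0$. Now (\ref{rel}) applies to $y$ itself, and in the same way all $\xi_k=0$.

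Thus the Jacobian determinant of the polynomial map $(\mu,\lambda)\mapsto(S_m)_{m\in I^+}$ is a unit at the initial sum. Its formal inverse therefore has coefficients in $\mathcal O$ and converges when the increments lie in $\mathfrak m$. In view of (\ref{init}), for every $X=(X_m)_{m\in I}$ with entries in $\mathfrak m$ we obtain a sum with
$$
S_m=X_m\quad(m\in I),\qquad S_m=1\quad(m\in I^+\setminus I).
$$
Each moment of this sum is a power series $S_m=\Psi_m(X)$ over $\mathcal O$, with $\Psi_m(0)=S_m^0$.

\textit{Step 4. The last index.} We choose $j\in\{0,\dots,2N-1\}$ with $j\equiv b$; note that $j\notin I^+$. If $\kappa\equiv b$, take $j=\kappa$.

Otherwise $\kappa\in I$, by (ii). Let $y_m$ be the reduction of $\partial\Psi_m/\partial X_\kappa(0)$. This is a sequence of the form considered in Step 3, with $y_\kappa=1$ and $y_m=0$ on the rest of $I^+$. Hence $\Delta$ is supported in $B\cup\{\kappa\}$, and $\Delta_\kappa=\pm1$. By (\ref{rel}) and (ii), $\Delta_b\ne0$. Consequently $y_j\ne0$ for at least one of the two indices $j\equiv b$, and we take this $j$.

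\textit{Step 5. The last equation.} Consider
$$
\Phi(\tau)=\Psi_j\bigl((s_m\tau^{m-\nu})_{m\in I}\bigr)-s_j\tau^{j-\nu}.
$$
Since $s_m=0$ for $m<\nu$ and $|s_m|\le1$ for $m\in I\cup\{j\}$, we have $\Phi\in\mathcal O[[\tau]]$. By (\ref{init}) and (\ref{small}), $\Phi(0)=W_{d-1}/W_a$ is a non-zero element of $\mathfrak m$. Since $\bar s_m=0$ for $m\in I\cup\{j\}$ with $m<\kappa$, the coefficient of $\tau^{\kappa-\nu}$ in $\overline\Phi$ equals $-\bar s_\kappa$ if $j=\kappa$, and $y_j\bar s_\kappa$ otherwise. In both cases $\overline\Phi\ne0$.

Therefore $\Phi$ has a zero $\tau_0\in\mathfrak m$, and $\tau_0\ne0$ because $\Phi(0)\ne0$. The corresponding sum satisfies
$$
S_m=s_m\tau_0^{m-\nu},\qquad m\in I\cup\{\nu,j\}.
$$
Replacing $\mu_k$ by $\tau_0^\nu\mu_k$ and $\lambda_k$ by $\lambda_k/\tau_0$, we obtain $S_m=s_m$ at these $2n$ indices.
\end{proof}

{\bf \thesection.4. Proof of Theorem~\ref{main}.} The values of $M(n,0)$ and $M(n,1)$ and the inequalities (\ref{two}) follow from Lemma~\ref{bounds}. Let $n\ge3$, and let $d$ be given by Lemma~\ref{adm}. By Lemma~\ref{key}, some sum $H_n$ has the same first $2n+2d$ Taylor coefficients as $f$, with at most $2d$ exceptions. Correcting each exception by a monomial, we get $M(n,2d)\ge2n+2d$. The inequalities of Lemma~\ref{bounds} now give $M(n,r)=2n+r$ for all $r\ge2d$. \qed

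\section{Parameters of the binomial regularization}\label{s4}

{\bf \thesection.1. The set of regular parameters.} We return to (\ref{bin}), that is, to the sequence
$$
s(p,q)=s+pe_{n-1}+qe_{2n-1}.
$$
Its Hankel determinant is independent of $q$ and has degree $n$ in $p$. Let $\Pi$ be the set of its zeros. For $p\in\Pi$ no value of $q$ gives a regular sequence. For $p\notin\Pi$, it was shown in \cite[Theorem 3]{CD} that a small variation of $q$ gives one, under an additional condition on the multiple roots. The next theorem removes that condition and proves the density conjecture.

\begin{theorem}\label{dense}
If $p\notin\Pi$, then $s(p,q)$ is regular for all but at most $2n-2$ values of $q$. In particular, the regular pairs $(p,q)$ are dense in $\mathbb C^2$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ and $G$ correspond to $s(p,0)$. Since the Hankel matrix is invertible, there is a polynomial $T$ of degree $<n$ with
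$$
\mathcal L(\lambda^iT)=0\quad(i=\overline{0,n-2}),\qquad \mathcal L(\lambda^{n-1}T)=-1.
$$
By (\ref{gen}), the generating polynomial of $s(p,q)$ is $G+qT$.

Suppose that $G$ and $T$ have a common root $x$. Then $\mathcal L(GT/(\lambda-x))$ equals $0$ by (\ref{gen}). It also equals $-1$, because $G/(\lambda-x)$ is monic of degree $n-1$. So there is no common root.

A multiple root $x$ of $G+qT$ therefore determines $q=-G(x)/T(x)$. Moreover, $x$ is a root of $G'T-GT'$, which is a non-zero polynomial of degree at most $2n-2$.
\end{proof}

{\bf \thesection.2. Estimates and convergence.}

\begin{theorem}\label{conv}
The sequence $s(p,q)$ is regular whenever
\begin{equation}\label{thr}
q=pt^n,\quad t\ne0,\qquad |p|>2\sum_{m=0}^{2n-1}|s_m||t|^{n-1-m}.
\end{equation}
Suppose further that $|s_m|\le Ka^m$ for all $m\ge0$, where $K,a>0$. For $t=(2/3)^{1/n}a$, $p=18nKt^{n-1}$ and $q=pt^n$ we have
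$$
|\lambda_k|\le a,\qquad |\mu_k|\le90K,
$$
and the modulus of the remainder in $(\ref{bin})$ does not exceed
$$
(90n+1)K\sum_{m\ge2n}|h_m||az|^m,\qquad |z|<\rho/a.
$$
In particular, as $n\to\infty$ the interpolants converge to $f$ uniformly on compact subsets of this disc.
\end{theorem}

\begin{proof}
Multiplying the $m$th term of $s(p,q)$ by $t^{n-1-m}/p$ gives $e_{n-1}+e_{2n-1}+u$, with $u_m=s_mt^{n-1-m}/p$. Condition (\ref{thr}) says that $\|u\|<1/2$, so Lemma~\ref{ball} applies.

For the stated parameters, $|u_m|\le(3/2)^{m/n}/(18n)\le1/(8n)$, whence $\|u\|\le1/4$. Lemma~\ref{ball} and scaling give $|\lambda_k|\le(3/2)^{1/n}t=a$ and $|\mu_k|\le18nK\cdot5/n=90K$. The remainder is $\sum_{m\ge2n}(s_m-S_m)h_mz^m$, and $|s_m-S_m|\le(90n+1)Ka^m$.
\end{proof}

\begin{remark}
The example $s=-pe_{n-1}$ shows that the factor $2$ in (\ref{thr}) cannot be replaced by a number less than $1$. Some relation between $p$ and $q$ is also needed, even when both are large. For $n=2$, $s=e_0$, $p\ne0$ and $q=-4p^3$, the generating polynomial is $(\lambda-2p)^2$.
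\end{remark}

\section{Numerical differentiation by amplitude and frequency operators}\label{s5}

{\bf \thesection.1. Statement of the problem.} Interpolating $zf'(z)$ with the basis function $f$ leads to the non-regular moments $s_m=m$. The formula of \cite[Theorem 4]{CD} uses $n$ values of $f$ and the two coefficients $f_{n-1}$ and $f_{2n-1}$. It is exact for polynomials of degree $\le2n-1$, and its frequencies are bounded there by $1+O(n^{-1/2})$. By Remark~\ref{usual}, the coefficient $f_{2n-1}$ is unnecessary. We now show that with $f_n$ in place of $f_{n-1}$ one also gains a degree of exactness.

\medskip

{\bf \thesection.2. Roots of the generating polynomial.} Put
$$
\gamma=\sqrt{n(n-1)/6},\qquad P(\lambda)=\sum_{k=0}^n(k+\gamma)\lambda^{n-k}.
$$

\begin{lemma}\label{roots}
The roots of $P$ are simple and satisfy $1<|\lambda|\le1+1/\gamma$.
\end{lemma}

\begin{proof}
By the Enestr\"om--Kakeya theorem, the moduli of the roots lie between the least and the greatest of the ratios $(k+1+\gamma)/(k+\gamma)$, $k=\overline{0,n-1}$. This gives the bounds. Let $Q(x)=x^nP(1/x)$ and $\delta=n+1+\gamma$. Then
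$$
(1-x)^2Q(x)=A(x)-x^{n+1}B(x),\qquad A=\gamma-(\gamma-1)x,\quad B=\delta-(\delta-1)x.
$$
At a multiple root of $Q$, the right-hand side and its derivative vanish, whence $x(A'B-AB')=(n+1)AB$. Since $A'B-AB'=n+1$, we get
$$
0=AB-x=(1-x)\bigl(\gamma\delta-(\gamma-1)(\delta-1)x\bigr).
$$
As $\gamma>1/2$, this forces $|x|\ge1$. But all roots of $Q$ lie in $|x|<1$.
\end{proof}

{\bf \thesection.3. Main theorem about numerical differentiation.}

\begin{theorem}\label{diff}
Let $\lambda_1,\dots,\lambda_n$ be the roots of $P$, and let $C=(n+1)(n/2+\gamma)$. There are amplitudes $\mu_k$, depending only on $n$, such that for every $f$ analytic at the origin
$$
zf'(z)=Cf_nz^n+\sum_{k=1}^n\mu_kf(\lambda_kz)+O(z^{2n+1}).
$$
The formula is exact for polynomials of degree $\le2n$, and $|\lambda_k|\le1+\sqrt6/(n-1)$.
\end{theorem}

\begin{proof}
Put $\tilde s_m=m$ for $m\ne n$, and $\tilde s_n=n-C$. We have $\sum_{k=0}^n(k+\gamma)=C$ and
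$$
\sum_{k=0}^n(k+\gamma)(n-k)=(n+1)\gamma^2+\frac{n(n+1)}2\gamma=C\gamma.
$$
Therefore
$$
\sum_{k=0}^n(k+\gamma)\tilde s_{i+n-k}=Ci+C\gamma-C(i+\gamma)=0,\qquad i=\overline{0,n}.
$$
By Lemma~\ref{roots}, the Vandermonde system $S_m=\tilde s_m$, $m=\overline{0,n-1}$, determines the amplitudes. The moments $S_m$ obey the same recurrence as the $\tilde s_m$, so $S_m=\tilde s_m$ for all $m\le2n$. Comparing Taylor coefficients gives the formula, and Lemma~\ref{roots} gives the bound on the frequencies.
\end{proof}

\begin{example}
For $n=3$ we have $\gamma=1$, $C=10$ and $P(\lambda)=\lambda^3+2\lambda^2+3\lambda+4$. The moments $S_0,\dots,S_6$ are $0,1,2,-7,4,5,6$. By (\ref{amp}),
$$
zf'(z)=10f_3z^3+\sum_{k=1}^3\frac{\lambda_k+4}{P'(\lambda_k)}\,f(\lambda_kz)+O(z^7).
$$
\end{example}

\end{document}
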